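\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\lead}[1]{\medskip\noindent{\bf #1}}
\begin{document}

\centerline{\bf Late-Stage Deposition of Line Segment Mixtures}
\centerline{\bf on a Square Lattice: Logarithmic Law for the Amplitude}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider random sequential adsorption on the square lattice of segments of lengths $k_1$ and $k_2=\lfloor rk_1\rfloor$, chosen with probabilities $p$ and $1-p$. The coverage approaches its jamming limit as $Ae^{-pt/2}$. A kinetic equation conjectured by Lee from Monte Carlo data has $A$ proportional to $k_1^{-2}$. We prove that, for fixed $p$ and $r$, the amplitude is instead of order $(\ln k_1)^{-2}$, up to a power of $\ln\ln k_1$. The bounds hold at all times $t\ge1$ and include the deposition of a single species. The slow decay is caused by thin bands of vacancies into which a short segment fits exactly.
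\end{abstract}

Random sequential adsorption (RSA) describes deposits in which objects arrive at random, stay where they land and may not overlap [1,2]. The coverage $\theta(t)$ grows to a jamming limit $\theta(\infty)$. On a lattice the last vacancies are filled at a constant rate, so that
\begin{equation}
\theta(t)\simeq\theta(\infty)-A\exp(-Bt).
\end{equation}
The rate $B$ can be read off from the deposition rule. The amplitude $A$ measures how much of the lattice is left in exactly fitting vacancies, and it depends on the whole history of the deposit.

For $k$-mers on a line the exact solution gives an amplitude of order $1/k$ [1], and the gap statistics are known in detail [3]. For $k\times k$ squares the hole-size argument of Pomeau and Swendsen suggests $k^{-2}$ [4-6]. Segments on the square lattice have been studied by simulation and by series [7-9]. Bonnier {\it et al.}\ [8] estimated $A$ for dimers and trimers, and identified the two time scales $k^{-2}$ and $k^{-1}$ that appear below. Mixtures were simulated in [10-12]. Lee [12] deposited $k_1$-mers with probability $p$ and longer $k_2$-mers with probability $1-p$. He found $B=p/2$ and conjectured, with fitted constants $a_i$, that
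\begin{equation}
A=a_0\,k_1^{-2}\exp[\,a_1(1-p)+a_2(1-p)/k_2\,]. \label{lee}
\end{equation}
We know of no published proof of the dependence of $A$ on the segment length in two dimensions.

Here we determine this dependence for the standard model of [12]. Write $k=k_1$ and $K=k_2=\lfloor rk\rfloor$. A {\it placement} is a set of $k$ or $K$ consecutive sites in a row or column. Each site is selected at unit rate, together with one of four directions. Thus short placements are attempted at rate $p/2$ and long ones at rate $(1-p)/2$, by independent Poisson processes. An attempt succeeds if the placement is vacant. The process is well defined on the infinite lattice [13].

\lead{Theorem.} {\it Fix $r\ge1$ and $0<p\le1$, with $p=1$ if $r=1$. There are $c,C>0$ such that, for all large $k$ and all $t\ge1$,
\begin{equation}
\frac{c}{(\ln k)^2}\,e^{-pt/2}\le\theta(\infty)-\theta(t)\le\frac{C(\ln\ln k)^C}{(\ln k)^2}\,e^{-pt/2}. \label{main}
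\end{equation}
The limit $A=\lim_{t\to\infty}e^{pt/2}[\theta(\infty)-\theta(t)]$ exists, and so $A=(\ln k)^{-2+o(1)}$.}

\medskip
Thus eq.~(\ref{lee}), and any other power law in $k$, fails for long segments. The mechanism is as follows. Vertical segments close in on both ends of an early horizontal segment, until they are exactly $k$ sites apart. This takes about $\ln k$ halvings of the clearance. A neighboring band of rows stays empty meanwhile if its height is about $k/\ln k$, which gives one factor $1/\ln k$. The band must be bounded by an isolated vertical segment that happens to end this close, which gives the other. We first construct this configuration, and then show that nothing else contributes more.

We call a deposited segment a {\it rod}, and write H and V for horizontal and vertical. Put $N=\ln k$ and $L=\ln N$. The constants $c,C$ depend only on $p$ and $r$ and may change from line to line. An event is {\it negligible} if its probability is $O(N^{-3})$.

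Let $S$ be the short placement in row $0$ and columns $0,\dots,k-1$, and let $P(t)$ be the probability that it is vacant. Let $Q(t)$ be the same probability when all attempts at $S$ are removed. As in the usual shielding argument [1], $P(t)=e^{-pt/2}Q(t)$. If $P_K(t)\le P(t)$ is the probability that a long placement is vacant, then
\[
d\theta/dt=kp\,e^{-pt/2}Q(t)+K(1-p)P_K(t).
\]
For $K>k$ a vacant long placement contains two unattempted short ones, so $P_K\le e^{-pt}$. If $S$ is vacant at time $t$ in the modified process and is covered later, then another short placement meeting $S$ is vacant at time $t$. Hence $Q(t)-Q(\infty)=O(e^{-pt/2})$ at fixed $k$. It follows that $A=2kQ(\infty)$ and, since $Q$ decreases, that for $t\ge1$
\begin{equation}
2kQ(\infty)\,e^{-pt/2}\le\theta(\infty)-\theta(t)\le CkP(1)\,e^{-pt/2}. \label{red}
\end{equation}
Only attempts meeting the box $[-5K,5K]^2$ are counted in what follows.

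\lead{The lower bound.} We show that $Q(\infty)\ge c/(kN^2)$. Require that the only attempts before time $k^{-2}$ are the following short rods, in distinct lines:
\begin{itemize}
\item an H rod $e_0$ with the columns of $S$, in row $-d$, where $1\le d\le k/N$;
\item a V rod $e_+$ in a column $x\in[0.45k,0.55k]$, with bottom row $v\in[1,k/N]$;
\item two H rods in rows $[0.4k,0.41k]$, one on each side of $e_+$, ending between $0.01k$ and $0.02k$ from it;
\item three H rods in rows $[1.19k,1.2k]$ that together cover the columns within $1.1k$ of $x$;
\item two V rods in columns $[-0.02k,-0.01k)$ that together meet all rows in $[-1.2k,0.25k]$ and stay below $0.3k$, and two more such rods in columns $(1.01k,1.02k]$;
\item two V rods in columns $[0.45k,0.55k]$ that together meet all rows in $[-1.2k,-0.02k]$ and stay below $-0.01k$.
\end{itemize}
There are about $k/N$ choices for $e_0$, at least $ck^2/N$ for $e_+$, and at least $ck^2$ for each other rod. So this event has probability at least $c/(kN^2)$.

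Now measure time $s\le1/k$ from $k^{-2}$. We define six families of short attempts. An attempt is a member only if it is the first new attempt in its line.
\begin{itemize}
\item[1,2.] H attempts in rows $[0.5k,0.55k]$ with right end in $[x-0.01k,x)$, and in rows $(0.55k,0.6k]$ with left end in $(x,x+0.01k]$.
\item[3,4.] V attempts with top in $[0.1k,0.2k]$, in the $0.01k$ columns just to the left, and just to the right, of $S$.
\item[5.] H attempts in the $0.01k$ rows just above $e_+$, with left end in $[x-0.6k,x-0.4k]$.
\item[6.] V attempts in columns $[0.2k,0.3k]$, with top in the $0.01k$ rows just below $e_0$.
\end{itemize}
Let $\sigma_i(s)$ be the number of columns (for $i\le4$) or rows (for $i=5,6$) that separate the nearest member of family $i$ from $e_+$ (for $i=1,2,5$), from $S$ (for $i=3,4$) or from $e_0$ (for $i=6$). Put $\sigma_i=k$ if the family is empty. The families use disjoint lines and are independent. Independence of the lines gives $\Pr(\sigma_i(s)\ge j)\le e^{-cksj}$ for $1\le j\le0.01k$. Thus $E\sigma_i(s)\le C\min(k,1/ks)$, and with probability at least $c$ we have $\sigma_1=\dots=\sigma_4=0$ at $s=1/k$.

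Call a V attempt {\it harmful} if its column is within $0.02k$ of $x$ and in $[x-\sigma_1,x+\sigma_2]\setminus\{x\}$, and its bottom is in $(-d,v+\sigma_5]$. Call an H attempt harmful if its row is in $(-0.02k,v)$ and is at least $-d-\sigma_6$, and it lies within columns $[-\sigma_3,k-1+\sigma_4]$. These attempts use none of the lines of the six families. Given the families, they are Poisson with rate at most
\[
C(\sigma_1+\sigma_2)(k/N+\sigma_5)+C(\sigma_3+\sigma_4+1)(k/N+\sigma_6).
\]
The integral of this rate over $0\le s\le1/k$ has bounded mean, because $\int\min(k,1/ks)\,ds\le CN/k$ and $\int\min(k,1/ks)^2ds\le C$. By Markov's inequality, with probability at least $c$ there is no harmful attempt and $\sigma_1=\dots=\sigma_4=0$ at $s=1/k$.

On this event we claim that no new V rod meets $R_+=(x-1.01k,x+1.01k)\times[0.5k,1.1k]$, and no new H rod meets $R_-=[-0.01k,1.01k]\times[-1.2k,0.25k]$. As long as this is so, every member of a family is deposited.

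A first V rod meeting $R_+$ must lie below the rods near row $1.2k$. It therefore passes between the two rods near row $0.4k$, lies above $e_0$, avoids families 1 and 2, and lies below family 5. So it is harmful. A first H rod meeting $R_-$ must lie between the two outer pairs of V rods. It therefore covers the columns $[0.02k,0.98k]$. Its row is below $e_+$ and above both the middle pair and family 6, and it lies between families 3 and 4. So it too is harmful. This proves the claim.

A V rod through $S$ would meet $R_+$, and an H rod overlapping $S$ would meet $R_-$. Hence $S$ is vacant at $s=1/k$. It then has a V rod at each end, $e_0$ below it, and families 1 and 2 and $e_+$ above all its columns. No other placement meeting $S$ is vacant. This gives the lower bound in eq.~(\ref{main}).

\lead{The upper bound.} A {\it gap} is a maximal run of vacant sites in a line. Put $T=k^{-19/10}$ and $W=N^{12}$.

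\lead{Proposition.} {\it With probability at least $1-L^C/N^2$, the origin is at no time $t\ge T$ in a horizontal gap that has length in $[k,k+W]$ and has V rods at both ends.}

\medskip
We first deduce the upper bound. For $|u+k/2|\le k/4$, the {\it target} $I_u$ is the short placement in row $0$ with left end $u$. We use the same symbol for its set of columns. It is {\it central} if $|u+k/2|\le k/8$. All targets contain the origin. Let $\V$ be the set of $u$ for which $I_u$ is vacant.

While $|\V|\ge j$, the set $\V$ is emptied at rate at least $pj/2$. Hence $\Pr(|\V|\ge j\text{ at time }1)\le e^{-pj/2}$, and
\[
kP(1)\le CL\Pr(F)+O(N^{-3}),
\]
where $F$ is the event that at time 1 the origin is in a horizontal gap of length in $[k,k+CL]$. The Proposition covers the case of two V rods as ends.

Suppose that one end, say the left, is an H rod. Just before it landed, the origin was in a gap of length at least $2k$. Such a gap contains one of a bounded number of fixed runs of length $3k/2$, each vacant at time $t$ with probability at most $e^{-pkt/4}$. So, outside a negligible event, the rod landed between $s=k^{-1}N^{-6}$ and $t_*=CL/k$. If both ends are H rods, two attempts before $t_*$ in row $0$ have a separation prescribed to within $CL$. This has probability $O(L^3/k)$.

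If the right end is a V rod, its column lies in the following set $\mathcal X\subset(0,2k]$, determined at time $s$. It consists of the right end of the origin's gap, and of those columns $y$ in the gap for which the number $w(y)$ of vacant short V placements through $(y,0)$ is positive. The attempts after $s$ are independent of $\mathcal X$, so this case has probability at most $CLt_*E|\mathcal X|$.

While $\sum_y w(y)\ge j$, an attempt at one of the $j$ placements nearest the origin leaves fewer than $j$. Thus $\sum_yw(y)\le CL/s$ outside a negligible event, and then at most $CLkN^{-6}$ columns have $w>W$. If $1\le w(y)\le W$, the site $(y,0)$ is in a vertical gap of length at least $k$, and either it is within $W$ of an end or the length is at most $k+W$. The first case has probability at most $2W/k$, by translation invariance. In the second, either a V attempt has occurred in column $y$, with probability $O(N^{-6})$, or the rotated Proposition applies. Hence $E|\mathcal X|\le kL^C/N^2$. With eq.~(\ref{red}) this proves the upper bound in eq.~(\ref{main}).

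\medskip
It remains to prove the Proposition. From now on all times are at most $T$. There are on average $O(k^{1/10})$ attempts in the box, so the following fails with negligible probability.
\begin{itemize}
\item[(G1)] No two H attempts share a row. No two attempts have end columns whose distance is within $\sqrt k$ of $0$ or of $k$.
\end{itemize}
We stop all processes when (G1) fails. A placement is {\it open} if it meets no rod perpendicular to it, and a {\it hit} is an attempt at an open placement. Placements never reopen, and every hit is deposited until (G1) fails.

H rods above and below row $0$ are called {\it ceilings} and {\it floors}. A vacant target $I_u$ is {\it viable} if neither of the columns $u-1$ and $u+k$ is covered by both a ceiling and a floor whose distances from row $0$ add up to at most $k$.

A gap as in the Proposition, between columns $\alpha<\beta$, contains a placement that is viable at time $T$. Indeed, no such pair covers $\alpha$ or $\beta$. If at time $T$ no H rod has its left end in $(\alpha,\alpha+W]$, take $u=\beta-k$. If none has its right end in $[\beta-W,\beta)$, take $u=\alpha+1$. Otherwise, by (G1), a single short rod has both, and we take its columns. By translation invariance it therefore suffices to prove
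\begin{equation}
\Pr(\text{some central target is viable at time }T)\le L^C/N^2. \label{goal}
\end{equation}

The targets that meet the columns of a given rod form an initial or final run of positions. So every family of targets defined by the absence of rods is an interval. Its {\it core} is the set of columns common to all its members. The remaining columns of its members number at most twice its size.

\lead{Lemma 1.} {\it Let $X_s$, $s\ge t$, be a nonincreasing adapted integer process, and let $0<h\le\mu$. Suppose that, while $X_s\ge1$, it jumps into $\{1,\dots,j\}$ at rate at most $\mu j$ for every $j$, and it is stopped at rate at least $hX_s$. Given the past at time $t$, the probability that $X_{t'}\ge1$ and no stop has occurred is at most $[hX_t(t'-t)]^{-h/4\mu}$.}

\medskip\noindent{\it Proof.} Put $\gamma=h/4\mu$. Let $Y_s=[1/X_s+h(s-t)]^\gamma$ until the stop or until $X_s<1$, and $Y_s=0$ afterwards. In state $x$ the passage of time increases $Y$ at relative rate at most $\gamma hx\le hx/4$. Jumps increase it at relative rate at most
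\[
\mu\sum_{y=1}^x\big[(x/y)^\gamma-1\big]\le\mu x\gamma/(1-\gamma)\le hx/3 .
\]
Stops decrease it at relative rate at least $hx$. So $Y$ is a supermartingale, and Markov's inequality gives the bound. $\Box$

\lead{Lemma 2.} {\it There is $C_0$ such that, with $\eta=N^{-C_0}$, the following holds outside a negligible event. If a central target is viable at time $T$, no rod meeting its columns has an end row in $[-\eta k,\eta k]$.}

\medskip\noindent{\it Proof.} We say that the process {\it ends} when no central target is viable. Let $G$ consist of the columns of the vacant targets and one more column on each side. Start with $\rho=\lfloor k/4\rfloor$. A {\it mark} is a new rod meeting $G$ with an end row $z$, $|z|\le\rho$. At each mark replace $\rho$ by $|z|-1$, and stop if $\rho<\eta k$. The strip $|z|\le\rho$ is then empty over the vacant targets. Let $\Lambda$ be $\rho|\V|$ plus the rate of V hits through row $0$ in the core of $\V$. Such hits end the process, so marks and ends have total rate at least $c\Lambda$.

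We claim that marks with $|z|\le y$ which do not end the process have rate at most $C(y+1)\Lambda/\rho$. This is clear if $|\V|\ge k/8$. Otherwise both end columns of $G$ hold V rods that span the strip. Then H marks, and V marks outside the core, have rate at most $C(y+1)|\V|$. If a V mark that avoids row $0$ is possible in a core column, at least $\rho$ placements through row $0$ are open in that column. This proves the claim.

We now prescribe a sequence of marks that ends the process. Each is a short ceiling or floor, between $\rho/2$ and $\rho$ from row $0$, with left end in a prescribed set of at least $c|\V|$ positions of $\V$. The first two are a ceiling at $u_1$ and a floor at $u_2$, anywhere in $\V$; say $u_1\le u_2$. A target to the left of both, or to the right of both, is not viable. So viable targets lie in $\W=\V\cap[u_1,u_2]$, and $|\W|\ge3$ by (G1) unless the process has ended.

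While $|\V|>9|\W|$, we prescribe a rod on the side of $\W$ that holds more of $\V$. It is a ceiling if that side has not yet received one, and a floor otherwise. A ceiling and a floor on the same side leave no viable target. Once $|\V|\le9|\W|$, we prescribe a ceiling at $u_3$ in the right third of $\W$, and then a floor at $u_4$ in the left third. Viable targets must then lie in $[u_3,u_2]\cap[u_1,u_4]$, which is empty. At most seven marks are used.

The sequence fails if another mark comes first, or if a V rod shortens $\W$ without emptying it. Such a rod lies in an end column of a target of $\W$. One of the first two marks covers this column, so these rods have rate at most $C\rho|\W|$. Each step therefore succeeds, or ends the process, with probability at least $c$. After a failure we start again. The number of marks thus has an exponential tail, and it is at most $CL$ outside a negligible event.

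By the claim, each mark multiplies the mean of $(\rho+2)^{-1/2}$ by at most $C$. So $CL$ marks bring $\rho$ below $\eta k$ with probability at most $C^{CL}\eta^{1/2}$, which is negligible for large $C_0$. $\Box$

\medskip
Let $\kappa$ be the largest power of 2 not exceeding $k/4$. A number is {\it dyadic} if it is a power of 2 in $[\eta k/2,\kappa]$; there are $O(L)$ of these. The {\it grid times} are $e^jk^{-2}\le T$, $j=0,1,\dots$. Put
\[
\delta(t)=\frac{kN^{-6}}{\max(1,k^2t)},\qquad n=\Big\lfloor\frac{N}{C_2L}\Big\rfloor,\qquad M=\frac{n}{C_3L},
\]
with large constants $C_2,C_3$. Thus $M$ is of order $N/L^2$. If $t<t'$ are grid times, $h\ge c\eta k$ and $X_t\ge\delta(t)/2$, then the bound of Lemma 1 is at most $N^{-10}$ as soon as
\begin{equation}
\ln(t'/t)\ge C_1L\mu/h. \label{long}
\end{equation}
This is small enough for all the union bounds below.

We use $O(L)$ intervals $J$ of rows: $[0,h]$, $[1,h]$, $[1,k+h-1]$, $(-h,k-1]$ and their reflections, with $h$ dyadic. The {\it V markers} of $J$ are the nearest columns on each side of the origin that hold a V rod meeting $J$. The {\it H markers} of $J$ are the ends of the components of the set of columns covered by H rods in rows $J$. We keep only markers within $2k$ of the origin, and a marker present at a grid time is retained afterwards. There are $O(NL)$ markers. Each has been a marker since its rod landed.

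Outside a negligible event the following hold, for all dyadic $a$ and $h$, together with their mirror images.
\begin{itemize}
\item[(G2)] No rod landing at time $t$ has an end column whose distance from an existing marker is within $4\delta(t)$ of $0$ or of $k$. Hence markers of different rods are separated in the same way.
\item[(G3)] For each grid time $t$, every interval of $\delta(t)$ columns in $(-k,k]$ receives a short V attempt with bottom in $(-\eta k,0]$ during $(t,te^n]$.
\item[(G4)] Let $J=[1,k+h-1]$. At each time $t$, at most $CL/t$ open short H placements in rows $J$ have their right end at a column of $(-k,k]$ not covered by an H rod in rows $J$.
\item[(G5)] Consider the vacant targets that meet no H rod in rows $[-a,a]$ and no V rod in rows $[-a,-1]$. At most $CL$ V rods avoiding row $0$ ever remove members from this family.
\end{itemize}
Violations of (G2) have rate at most $CNLk\delta(t)$, whose integral is $O(LN^{-4})$. In (G3) the mean number of attempts is at least $c\eta N^{-6}e^n$, which exceeds every power of $N$.

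For (G4), treat the blocks $(-k,0]$ and $(0,k]$ separately. A hit on one of the $j$ rightmost placements leaves fewer than $j$, so $j$ of them remain at time $t$ with probability at most $e^{-pjt/2}$. Use this at grid times, and monotonicity in between. For (G5), a V rod in the core empties the family. The other V rods have rate at most $Ca$ times its size, while floors empty it at rate at least $ca$ times its size. So the number of such V rods has an exponential tail.

For a target $I$, let $D(t)$ be the larger of the distances from row $0$ to the nearest ceiling and the nearest floor that meet its columns. If this exceeds $\kappa$, put $D(t)=\kappa$.

\lead{Lemma 3.} {\it Outside a negligible event the following holds for all grid times $t<t'$ and dyadic $h\le\ell$ with $\ln(t'/t)\ge CL\ell/h$. If a central target $I$ is viable at time $T$ and $D(t)\le\ell$, then at time $t'$ its columns meet, in rows $[1,h]$, either an H rod or a V rod at least $\delta(t')$ from both ends of $I$. The same holds for rows $[-h,-1]$.}

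\medskip\noindent{\it Proof.} Let $\ell<\kappa$. At time $t$ a ceiling and a floor within distance $\ell$ meet $I=I_u$. By viability, one of them covers column $u$ and the other covers column $u+k-1$. Fix the corresponding components of the columns covered at time $t$ by H rods in rows $[1,\ell]$ and $[-\ell,-1]$. There are $O(1)$ choices.

Let $X_s$ be the number of targets whose end columns lie in these components and which lie between the current V markers of $[0,h]$. For $\ell=\kappa$, omit the components. These targets form an interval. Its bounds are markers, markers shifted by $k$, or the extreme target positions, up to one unit.

Suppose that the conclusion fails. Then $u$ violates each bound by at most $\delta(t')$. By (G2), $X_s\ge\delta(s)$ for $s=t$ and $s=t'$. In an end column of a counted target, at most $C\ell$ open V placements meet rows $[0,h]$, so we may take $\mu=C\ell$. Short H placements in rows $[1,h]$ over the counted targets are open. They are hit at rate $phX_s/2$, and a hit would meet $I$. Lemma 1 and eq.~(\ref{long}) finish the proof. $\Box$

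\medskip
Let $\lambda_t(y)$ be the number of open short V placements through $(y,0)$. If the nearest H rods covering column $y$ are at distances $\alpha$ above and $\beta$ below, then $\lambda_t(y)=\min(\alpha,\beta,k,\alpha+\beta-k)_+$. The same formula with $K$ shows that at most $C\lambda_t(y)$ long placements through $(y,0)$ are open.

\lead{Lemma 4.} {\it Outside a negligible event the following statements and their mirror images hold for all grid times $t$ and $t'=te^n$, and all dyadic $h$.

(a) Let $x$ be a V marker at time $t$. Let $Z$ be $[1,h]$ or $(-h,0]$, and let $J$ be the set of rows met by short V placements with bottom in $Z$. Let $R=J$, or $R=J\cap(k-\ell,\infty)$ with $\ell$ dyadic. Suppose that no H rod in rows $J$ covers column $x$ at time $t'$. Suppose also that during $(t,t']$ no V rod with bottom in $Z$ lands within $\delta(t)$ of $x$, and no H rod in rows $J\setminus R$ lands with right end in $[x-\delta(t),x)$. Then at time $t$ the columns $[x-\delta(t),x)$ are not covered by H rods in rows $J$. Moreover, for some $j\le\delta(t)$, at least $Mhj$ open short H placements in rows $R$ have their right end in $[x-j,x)$.

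(b) Let $y$ be an H marker at time $t$ with $0\in(y-k,y]$. Suppose that at time $t'$ the columns $(y-k,y]$ meet no rod in rows $[-h,0]$. Then $\lambda_t(y')\ge Mh$ for some $y'\in(y,y+\delta(t)]$.}

\medskip\noindent{\it Proof.} (a) Let $X_s$ be the number of consecutive columns just left of $x$ not covered by H rods in rows $J$, capped at $\delta(t)-1$. By (G2), the columns $[x-\delta(t),x)$ are uncovered at time $t$, and $X_{t'}\ge1$. We stop at any of the excluded rods, and V hits with bottom in $Z$ do this at rate at least $phX_s/2$. An open long H placement contains an open short one with the same right end. So if the conclusion fails at time $t$, Lemma 1 applies with $\mu=CMh$. Eq.~(\ref{long}) holds when $C_3$ is large.

(b) Let $X_s$ be the number of consecutive columns just right of $y$ with no V rod meeting rows $[-h,0]$, with the same cap. Again (G2) gives $X_t\ge\delta(t)/2$ and $X_{t'}\ge1$. If the conclusion fails we may take $\mu=CMh$. We stop at a short H hit in rows $[-h,-1]$ with right end in $(y,y+X_s]$, and apply Lemma 1. $\Box$

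\medskip
The next lemma shows that the rods $e_0$ and $e_+$ of the lower bound must be present.

\lead{Lemma 5.} {\it Outside a negligible event, suppose that a central target $I$ is viable at time $T$. After a reflection in row $0$ if necessary, there are a dyadic $a$, grid times $t_2,t_3,t_4$ with successive ratios $e^n$, and rods $e_0,e_+$ with the following properties, where $m=Ca/M$.

(i) The rod $e_0$ is a floor with exactly the columns of $I$, in row $-d$ with $\eta k<d\le m$. It lands by $t_3$. Up to $t_4$ no other H rod meets $I$ in rows $[-a,a]$.

(ii) The rod $e_+$ is vertical, in a column $x$ of $I$ at least $\delta(t_2)$ from both ends, with bottom $v\in(\eta k,m]$. It lands by $t_2$. Up to $t_4$ no other V rod meets $I$ in rows $[1,a]$.}

\medskip\noindent{\it Proof.} By Lemma 2, $D$ can halve only $O(L)$ times. For large $C_2$ there are therefore grid times $t_1,\dots,t_5$, with ratios $e^n$, such that $D(t_5)>D(t_1)/2$. Let $\ell$ be the least dyadic number not below $D(t_1)$. After reflection, no ceiling meets $I$ in rows $[1,\ell/4]$ up to $t_5$.

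Apply Lemma 3 to $t_1,t_2$, with the least dyadic $h_0\ge\ell/M$. Lemma 2 forces $h_0>\eta k$, so $h_0\le2\ell/M$. We obtain a rod $e_+$ with $v\le2\ell/M$.

Suppose that two V rods meet $I$ in rows $[1,\ell/4]$ by time $t_4$, and take the first two. By (G2) they are at least $4\delta(t_4)$ apart. An H rod covering a column between them must cover one of their columns, so it is not in rows $[\ell/4,k]$. Nor is it in rows $[-\eta k,\ell/4]$ before $t_5$. The attempt supplied by (G3) then lands on $I$, a contradiction. So $e_+$ is unique up to $t_4$, and $x$ is a V marker.

Let $t$ be $t_2$ or $t_3$, and let $t'=te^n$. Let $d$ be the smaller of $\kappa$ and the distance to the nearest floor meeting $I=I_u$ at time $t'$. Call a floor {\it protruding} if it meets $I$ and covers $u-1$ or $u+k$. Suppose that at time $t'$ there is one within distance $\kappa$. Let $\ell'$ be the least dyadic number not below the distance of the nearest one, which covers $u-1$, say.

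By viability no ceiling in rows $[1,k-\ell']$ meets $I$ and covers $u-1$. Every H rod with right end in $[x-\delta(t),x)$ does both. So Lemma 4(a) applies with $R=J\cap(k-\ell',\infty)$. It applies to $Z=(-h,0]$ with $h<d\le2h$, and also to $Z=[1,h]$ with $h<v\le2h$. It gives $Mh\le|R|\le\ell'+h$. If there is no such protruding floor, put $\ell'=\kappa$; then $R=J$ gives $Mh\le2k$. In both cases
\[
d,\ v\le C\ell'/M .
\]
Hence there is a floor within distance $\kappa$, and the nearest one does not protrude. It is short and has the columns of $I$. By (G1) there is only one such rod $e_0$, and the choice $t=t_2$ shows that it lands by $t_3$.

Lemma 3 also gives a floor or a V rod meeting $I$ in rows $[-h_0,-1]$. A V rod there must lie below $e_0$, so $d\le2\ell/M$ in either case. Finally, take $\ell'$ from $t=t_3$ and put $a=\min(\ell/4,\ell'/2)$. $\Box$

\medskip
We now show that each of $e_0$ and $e_+$ costs a factor $L^C/M$. Dyadic parameters are fixed as they appear, and summing over them costs another $L^C$. All counts are stopped when one of the exceptional events above occurs. We use two elementary facts.

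First, suppose that events of one kind occur at most $\varepsilon$ times as fast as events of a second kind, and that an event of the second kind stops both. Then the expected number of the first kind is at most $\varepsilon$. Second, for $\nu\ge0$ call a column $x$ {\it dense} if $\sum_{y=x-j}^{x-1}\nu(y)\ge Mhj$ for some $j\ge1$. There are at most $2\sum\nu/(Mh)$ dense columns. This is the maximal inequality of Hardy and Littlewood [14]; to see it, select disjoint intervals $[x-j,x]$ greedily from the right.

Let $s_0$ and $s_+$ be the landing times of $e_0$ and $e_+$.

\medskip\noindent{\it Case $s_0<s_+$.} The rod $e_0$ lands in rows $[-m,-1]$ under a vacant target that meets no rod in rows $[1,a]$. The $a$ placements above any such target are open, and a hit on one of them empties this family. So the expected number of candidates for $e_0$ is at most $Cm/a\le C/M$.

Fix a candidate, and hence $I$. Take dyadic $h$ with $h<v\le2h$. Let $b\ge a$ be the largest dyadic number such that no ceiling meets $I$ in rows $[1,b]$ before $s_+$. Lemma 4(a) applies at $t_2$ with $Z=[1,h]$ and $R=J$, on both sides of $x$. The placements it supplies were also open just before $s_+$.

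Suppose first that some V rod meets $I$ in rows $[1,b]$ before $s_+$. Choose one whose column $x'$ is a marker, say with $x'<x$. By (G2), $x-x'>\delta(t_2)$. The supplied placements on the left of $x$ cover column $x'$. The rod there has its bottom in $(a,b]$ and reaches above $J$, so they lie in rows $[1,b]$. Thus $x$ is dense when $\nu(y)$ counts the open short H placements in rows $[1,b]$ with right end $y\in I$. V hits with bottom in $(h,2h]$ at dense columns have rate at most $(C/M)\sum\nu$. A hit counted by $\nu$ would put a ceiling in rows $[1,b]$. So the expected number of candidates for $e_+$ is at most $C/M$.

Suppose next that there is no such V rod. Let $s'<s_+$ be the first time from $s_0$ on at which $D\le\min(2b,\kappa)$. Lemma 3, with $\ell=\min(2b,\kappa)$ and height $b$, gives $s_+\le N^C\max(s',k^{-2})$. The column $x$ is dense for the placements counted in (G4). So candidates for $e_+$ arrive at rate at most $(C/M)\min(k^2,L/t)$. The integral of this rate over the allowed times is at most $CL^2/M$.

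\medskip\noindent{\it Case $s_+<s_0$.} Just before $s_+$, the target $I$ belongs to the family of vacant targets that meet no H rod in rows $[-a,a]$ and no V rod in rows $[1,a]$. Outside the core of this family, V hits with bottom in $[1,m]$ have rate at most $Cm$ times its size. Ceilings empty the family at rate at least $ca$ times its size. In a core column, such a V hit is possible only if the $a$ short placements with bottom in $(-a,0]$ are open, and these also empty the family. So the expected number of candidates for $e_+$ is at most $C/M$.

Fix a candidate. If no V rod meets $I$ in rows $[-a,-1]$ before $s_0$, then $e_0$ lands under a member of the family in (G5). Floors in rows $[-a,-1]$ empty that family, so $e_0$ costs a factor $C/M$.

Otherwise, let $x'$ be the column of any such V rod. Before $s_0$, no H rod in rows $(-k,k)$ covers both $x$ and $x'$. Indeed, rows $[-a,a]$ over $I$ hold no H rod, and the two V rods block the other rows. An H rod that covers $y_1$ but not $y_2$, where $\max(x,x')<y_1<y_2\le\min(x,x')+k$, would cover both. Hence
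\begin{equation}
\lambda(y)\text{ is nonincreasing for }\max(x,x')<y\le\min(x,x')+k, \label{mono}
\end{equation}
and symmetrically on the left.

Take dyadic $h$ with $h<d\le2h$. The ends of $e_0$ are H markers at $t_3$, so Lemma 4(b) applies to both of them. Choose $x'$ to be a marker just before $s_0$; by (G2) it is at least $\delta(t_3)$ from both ends of $I=I_u$. Then eq.~(\ref{mono}) shows that, just before $s_0$,
\begin{equation}
\lambda(u-1)\ge Mh,\qquad\lambda(u+k)\ge Mh. \label{walls}
\end{equation}

Now let $x'$ instead be the column of the first V rod to meet $I$ in rows $[-a,-1]$. By (G5) there are at most $CL$ candidates for this rod. Fix one, and start counting when it and $e_+$ are both present. At most $g=k-|x-x'|$ targets contain both columns, and $g\ge2$ by (G1).

Consider one of these targets while it is vacant, meets no H rod in rows $[-a,a]$, and satisfies eq.~(\ref{walls}). By eq.~(\ref{mono}), each of its $g-1$ columns outside the interval from $x$ to $x'$ has $\lambda\ge Mh$. So it is covered at rate at least $cMhg$, and it stays in this state for a mean time at most $C/(Mhg)$. Candidates for $e_0$ arrive under it at rate at most $Ch$. Summing over the $g$ targets and the $CL$ rods gives the factor $CL/M$.

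In both cases the probability is at most $L^C/M^2\le L^{C}/N^2$. This proves eq.~(\ref{goal}), the Proposition and the Theorem.

\medskip
In summary, the late-stage amplitude of segment deposition on the square lattice is $(\ln k_1)^{-2}$ up to a power of $\ln\ln k_1$, for every fixed composition and length ratio. It is far larger than the conjectured $k_1^{-2}$, and than the one-dimensional value of order $1/k_1$. The result is asymptotic, so eq.~(\ref{lee}) may still serve as a fit for short segments. We have not removed the factor $(\ln\ln k_1)^C$ or found how the prefactor depends on $p$ and $r$. The inequalities between jamming limits reported in [10,12] are not addressed here.

\newpage
\centerline{\bf References}
\medskip
\frenchspacing
\noindent [1] J. W. Evans, Rev. Mod. Phys. {\bf 65}, 1281 (1993).

\noindent [2] M. C. Bartelt and V. Privman, Int. J. Mod. Phys. B {\bf 5}, 2883 (1991).

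\noindent [3] R. G. Pinsky, arXiv:2608.04730 (2026).

\noindent [4] Y. Pomeau, J. Phys. A {\bf 13}, L193 (1980).

\noindent [5] R. H. Swendsen, Phys. Rev. A {\bf 24}, 504 (1981).

\noindent [6] V. Privman, J.-S. Wang and P. Nielaba, Phys. Rev. B {\bf 43}, 3366 (1991).

\noindent [7] S. S. Manna and N. M. \v{S}vraki\'{c}, J. Phys. A {\bf 24}, L671 (1991).

\noindent [8] B. Bonnier, M. Hontebeyrie, Y. Leroyer, C. Meyers and E. Pommiers, Phys. Rev. E {\bf 49}, 305 (1994).

\noindent [9] M. G. Slutskii, L. Yu. Barash and Yu. Yu. Tarasevich, arXiv:1810.06800 (2018).

\noindent [10] N. M. \v{S}vraki\'{c} and M. Henkel, J. Phys. I {\bf 1}, 791 (1991).

\noindent [11] R. C. Hart and F. D. A. Aar\~ao Reis, arXiv:1608.02924 (2016).

\noindent [12] J. W. Lee, arXiv:cond-mat/9708066 (1997).

\noindent [13] M. D. Penrose, arXiv:math/0703072 (2007).

\noindent [14] G. H. Hardy and J. E. Littlewood, Acta Math. {\bf 54}, 81 (1930).

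\end{document}
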